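\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\em Proof of #1}.}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cl}{\operatorname{cl}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Lip}{\operatorname{Lip}}
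\newcommand{\per}{\operatorname{per}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Mixing and limit laws for singular hyperbolic flows]{A direct proof of superpolynomial mixing and statistical limit laws for singular hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo and Melbourne proved that a singular hyperbolic attracting set with two-dimensional center-unstable bundle carries finitely many physical measures, that these obey the central limit theorem and invariance principles, and that they mix superpolynomially for an open and dense set of flows. The stable foliation is not assumed to be smooth.

In this paper, we give a direct proof. A counting argument on finitely many curves produces an inducing scheme with exponential tails, and superpolynomial mixing follows whenever one period differs from the sum of two others. No global cross-section, Pesin theory, linearization or hyperbolic times are needed. The set of flows obtained is $C^1$-open as well as $C^\infty$-dense.
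\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Singular hyperbolic attractors include both the Lorenz attractor and the Axiom~A attractors with one unstable direction. Two features complicate their ergodic theory. Orbits spend unbounded amounts of time near equilibria, and the stable foliation is in general only H\"older. Ara\'ujo \& Melbourne~\cite{AM19} overcame both when the stable foliation has codimension two. Our purpose is to give a simpler proof of their theorem on these flows.

\subsubsection*{Main results}
Consider a codimension two singular hyperbolic attracting set of a $C^r$ vector field, $1<r\le\infty$. We show that the basins of finitely many ergodic physical measures cover almost all of its trapping region (Theorem~\ref{thm:phys}), and that H\"older observables satisfy the almost sure invariance principle for each of them (Theorem~\ref{thm:asip}). The main result is Theorem~\ref{thm:super}: for a $C^1$-open and $C^r$-dense set of vector fields, all these measures have superpolynomial decay of correlations, provided one observable is H\"older and the other is smooth along the flow.

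For $r=\infty$, all $C^\infty$ observables are smooth along the flow, and we recover~\cite[Theorem~9.5]{AM19} with $C^1$-openness in place of $C^2$-openness. For finite $r$, smoothness along the flow is also what is required by the mixing theorem~\cite{BBM} invoked there. We do not revisit the further results of~\cite{AM19} on Poincar\'e maps, time-one maps and automatic mixing.

\subsubsection*{Comparison of the proofs}
Following~\cite{APPV}, the proof in~\cite{AM19} constructs a global Poincar\'e map. It shows that the stable lamination of the attracting set fills a neighborhood, and applies Pesin theory to get a piecewise $C^{1+\alpha}$ quotient. The singularities of the quotient are analyzed using center manifolds and smooth linearization. Keller's theorem~\cite{Keller} gives decay of correlations for the quotient, which a corrected version of~\cite{AFLV} converts into an inducing scheme, through large deviations and hyperbolic times. Mixing rates then come from the theory of approximate eigenfunctions~\cite{BBM} and of good asymptotics~\cite{FMT}.

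Three observations replace this chain.
\begin{itemize}
\item[(1)] Measure a curve by the area it sweeps out per unit time. This length is uniformly expanded, even near equilibria, and a passage near an equilibrium needs only a cone estimate.
\item[(2)] When an interval is cut by a grid, only its two end pieces fail to be whole cells. Counting these pieces gives an inducing scheme with exponential tails. Absolute continuity is then a consequence of the construction.
\item[(3)] The roof function is continuous on whole intervals. Hence the intermediate value theorem gives cancellation at all high frequencies, subject to a single inequality between three periods. This inequality is $C^1$-open and can be achieved by a time change.
\end{itemize}
Besides textbook facts on hyperbolic orbits and Fredholm operators, the proof of Theorem~\ref{thm:super} quotes two results: the stable manifold theorem (Proposition~\ref{prop:Ws}) and the spectral gap for full branch expanding interval maps (Proposition~\ref{prop:folk}). Theorem~\ref{thm:asip} also quotes the invariance principle for such maps and its extension to suspensions.

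\subsubsection*{Related work}
Several of the ingredients are adapted from elsewhere. Lemma~\ref{lem:holder} is the usual argument for H\"older holonomies~\cite{PSW}. The subdivision in Lemma~\ref{lem:cells} is modelled on homogeneity strips and one-step expansion for billiards~\cite{Chernov}. Lemmas~\ref{lem:star} and~\ref{lem:length} are versions of Sinai's coboundary argument and Bowen's volume lemma~\cite{Bowen}. The inducing scheme is of the type introduced by Young~\cite{Young}; for Axiom~A attractors, Melbourne \& Varandas~\cite{MV} build one on an embedded unstable disk. The transfer operator argument is Dolgopyat's~\cite{D98a,D98b} (see also~\cite{M18}), as is the idea of exploiting connectedness of unstable leaves. Zhang~\cite{Zhang} treats H\"older roofs over expanding maps. Creating nonintegrability by changing the speed along a periodic orbit is a familiar device, see~\cite{ABV}.

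Physical measures can also be obtained by entropy methods, in any codimension~\cite{CYZ,LY}. Exponential recurrence estimates for the quotient map are proved in~\cite{AST}. The preprint~\cite{Araujo} starts from the reduction in~\cite{AM19} and announces exponential mixing for a set of flows that is dense in the $C^1$ topology. Li \& Liu~\cite{LL} prove rapid mixing for equilibrium states of certain singular flows, using countable Markov codings and good asymptotics. None of these results is used here.

\medskip
Section~\ref{sec:SH} contains the setting and the local geometry. In Section~\ref{sec:f} we define a one-dimensional map, and in Section~\ref{sec:induce} we induce it. Physical measures and limit laws are treated in Section~\ref{sec:stat}, and mixing in Section~\ref{sec:mix}.

\subsubsection*{Notation}
The constants $C,L>1$ and $\alpha,\lambda\in(0,1)$ depend on the flow, and on the observables when these are fixed. We allow $C,L,\lambda$ to increase and $\alpha$ to decrease finitely many times. We write $A\asymp B$ if $C^{-1}\le A/B\le C$. The $\alpha$-H\"older constant of $v$ is $|v|_\alpha$, and $\|v\|_\alpha=|v|_\infty+|v|_\alpha$. Since $\min\{A,B\}\le A^{1-\alpha}B^\alpha$, for given $\lambda,L$ there is $\alpha$ such that
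\begin{equation}\label{eq:interp}
\min\{\lambda^t,e^{Lt}\delta\}\le\lambda^{t/2}\delta^\alpha\quad\text{for all $t,\delta\ge0$.}
\end{equation}

\section{Singular hyperbolic attracting sets}\label{sec:SH}

In this section, we fix the setting and construct local projections along stable leaves.

Let $M$ be a closed Riemannian manifold and let $Z_t$ be the flow of a $C^r$ vector field~$G$, $1<r\le\infty$. Let $U\ne\emptyset$ be an open set with $Z_t(\Cl U)\subset U$ for all $t\ge1$. Then $\Lambda=\bigcap_{t\ge1}Z_t(U)$ is an \emph{attracting set}. It is an \emph{attractor} if it is the $\omega$-limit set of one of its points.

\begin{defn}\label{def:SH}
The attracting set $\Lambda$ is \emph{singular hyperbolic of codimension two} if its equilibria are hyperbolic and there is a continuous invariant splitting $T_\Lambda M=E^s\oplus E^{cu}$, with $\dim E^s\ge1$ and $\dim E^{cu}=2$, such that for $x\in\Lambda$, $t\ge0$, each of
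\[
\|DZ_t|E^s_x\|,\qquad \|DZ_t|E^s_x\|\,\|DZ_{-t}|E^{cu}_{Z_tx}\|,\qquad |\det(DZ_t|E^{cu}_x)|^{-1}
\]
is at most $C\lambda^t$. We denote by $\cS^r(U)$ the $C^1$-open set of $C^r$ vector fields with these properties.
\end{defn}

Fix $G\in\cS^r(U)$. On $\Lambda$ we have $G\in E^{cu}$, because the $E^s$-component of $G$ is invariant and bounded, while nonzero vectors in $E^s$ grow exponentially in backward time.

\subsection{Stable leaves and cones}

\begin{prop}[{\cite[Proposition~3.2 and Theorem~4.2]{AM17}}]\label{prop:Ws}
Over a small positively invariant neighborhood $U_0$ of $\Lambda$, the bundle $E^s$ has a continuous invariant extension with $\|DZ_t|E^s\|\le C\lambda^t$. It is tangent to the $C^1$ leaves of a flow-invariant topological foliation of~$U_0$.\qed
\end{prop}

The local leaves come from a graph transform whose constants are uniform on a $C^1$-neighborhood of $G$, so they also depend continuously on $G$. Let $W^s_\eps(x)$ be the open $\eps$-ball about $x$ in its leaf.

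Extend $E^{cu}$ continuously to $U_0$ and set $\cC_x(a)=\{v^s+v^{cu}:\|v^s\|\le a\|v^{cu}\|\}$. Let $\cP$ be the set of $2$-planes contained in some $\cC_x(a)$, $x\in U_0$. For a plane $P$, write $P^t=DZ_tP$ and $J_t(P)=|\det(DZ_t|P)|$.

By Definition~\ref{def:SH} and continuity, we can choose $T$ large, and then $a<\frac14$ and $U_0$ small, so that the following hold. First, with $\kappa(x)=2\|DZ_T|E^s_x\|$,
\begin{equation}\label{eq:cone}
\kappa(x)<1,\qquad DZ_Tv\in\cC_{Z_Tx}(\tfrac12),\qquad\|DZ_Tv\|\ge3\kappa(x)\|v\|
\quad\text{for $x\in U_0$, $v\in\cC_x(1)$.}
\end{equation}
Second, if $P,Q\in\cP$ are based at $x,x'$, then $P^t\in\cP$ for $t\in[T,2T]$, $J_T(P)\ge2$, and $d(P^T,Q^T)\le\frac12d(P,Q)+Cd(x,x')^\alpha$. The last inequality holds because $DZ_T$ is H\"older in $x$ and, by domination, strongly contracts the planes near $E^{cu}_x$. Iterating, we obtain $\theta>0$ such that
\begin{gather}
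P^t\in\cP\ \text{ for $t\ge T$},\qquad J_t(P)\ge C^{-1}e^{\theta t}\ \text{ for $t\ge0$},\label{eq:area}\\
d(P^t,Q^t)\le C\lambda^td(P,Q)+C\sup_{0\le s\le t}\lambda^{t-s}d(Z_sx,Z_sx')^\alpha.\label{eq:planes}
\end{gather}
In particular, $d(P^t,Q^t)\le C\lambda^t$ when $x,x'$ lie on the same local stable leaf.

Call nearby points $q,q'$ a \emph{$cu$-pair} if $\exp_q^{-1}q'\in\cC_q(1)$.

\begin{lemma}\label{lem:holder}
There is $\eps_0>0$ such that $d(q,q')\le Cd(x,x')^\alpha$ whenever $q\in W^s_{\eps_0}(x)$ and $q'\in W^s_{\eps_0}(x')$ form a $cu$-pair.
\end{lemma}

\begin{proof}
By~\eqref{eq:cone} and uniform continuity, we can choose $\eps_0$ so that within distance $3\eps_0$ of any $x$, the map $Z_T$ takes $cu$-pairs to $cu$-pairs, multiplies their distance by at least $2\kappa(x)$, and multiplies lengths in stable leaves by at most $\kappa(x)$.

Take $L\ge\max\{\Lip Z_T,\sup\kappa^{-1}\}$, and let $n\ge0$ satisfy $L^{2n}d(x,x')\le\eps_0$. For $k\le n$, the images of all four points under $Z_{kT}$ lie within $2\eps_0$ of $Z_{kT}x$. Writing $\kappa_n=\prod_{k<n}\kappa(Z_{kT}x)\ge L^{-n}$, we get
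\[
2^n\kappa_nd(q,q')\le d(Z_{nT}q,Z_{nT}q')\le2\eps_0\kappa_n+L^nd(x,x')\le3\eps_0\kappa_n.
\]
Now take $n$ as large as possible. If there is no such $n$, the estimate is trivial.
\end{proof}

\subsection{Boxes}
A \emph{$u$-curve} is a $C^1$ arc $\gamma$ along which $\gamma'$ and $G$ span a plane in $\cP$. Its \emph{flux} is the measure $d\ell=\|\gamma'(\sigma)\wedge G\|\,d\sigma$. If $t(\sigma)\ge T$ is $C^1$, then
\begin{equation}\label{eq:flux}
\sigma\mapsto Z_{t(\sigma)}\gamma(\sigma)\quad\text{is a $u$-curve with flux}\quad J_{t(\sigma)}\,d\ell,
\end{equation}
since the term involving $t'(\sigma)$ is parallel to $G$.

Let $x_0\in\Lambda$ be a regular point. Take a flow box $N$ at $x_0$ with coordinates $(\xi,t,z)$ in which $G=\partial_t$, such that $E^{cu}_{x_0}$ is the $(\xi,t)$-plane and $E^s_{x_0}$ is the $z$-space. For $N$ small, the lines parallel to the $\xi$-axis are $u$-curves. Moreover, any $u$-curve in $N$ has $d\ell\asymp|d\xi|$ and sweeps out a surface of the form $z=\zeta(\xi)$, any two points of which form a $cu$-pair.

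Fix a smooth $u$-curve through $x_0$. The surface it sweeps out is transverse to the stable leaves. Hence every $x$ in a smaller flow box $N'$ lies in $W^s_{\eps_0}(Z_uy)$ for a unique point $y=p(x)$ of the curve and a unique small $u=u(x)$. Choose a compact subarc $\Gamma$ with $x_0\in\Int\Gamma$, and $\eps\in(0,1)$, so small that
\begin{align*}
B&=\{Z_uq:\ q\in W^s_\eps(y),\ y\in\Int\Gamma,\ |u|<\eps\},\\
B^+&=\{Z_uq:\ q\in W^s_{2\eps}(y),\ y\in\Gamma,\ |u|<2\eps\}
\end{align*}
have closures in $N'$. We call the open neighborhood $B$ of $x_0$ a \emph{box}, and we parametrize $\Gamma$ by flux.

\begin{lemma}\label{lem:box}
The functions $p$ and $u$ are H\"older. If $\gamma\subset B^+$ is a $u$-curve with endpoints $x,x'$, and $q=Z_{-u(x)}x$, $q'=Z_{-u(x')}x'$, then
\[
C^{-1}|px-px'|^{1/\alpha}\le\ell(\gamma)\le Cd(q,q')\le C|px-px'|^\alpha.
\]
In particular, $p$ is injective on $\gamma$.
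\end{lemma}

\begin{proof}
For any $x,x'\in N'$, the points $Z_{u(x)}px$ and $Z_{u(x')}px'$ form a $cu$-pair, so Lemma~\ref{lem:holder} gives the first claim. Sliding $x'$ along the flow to the $t$-coordinate of $x$ leaves $px'$ unchanged and brings $x'$ within $C\ell(\gamma)$ of $x$. This proves the first inequality. The second holds because $q,q'$ have the same $\xi$-coordinates as $x,x'$. The third is Lemma~\ref{lem:holder} for the $cu$-pair $q,q'$.
\end{proof}

\section{One-dimensional map $f:X\to X$}\label{sec:f}

In this section, we flow finitely many arcs forward and project them back onto the same arcs. The boxes are allowed to overlap, and the times used are not first return times.

Near each equilibrium $\sigma\in\Lambda$, take coordinates $(x^s,x^u)$ along the stable and unstable subspaces of $DG(\sigma)$, with adapted norms. Scale them so that $Z_1$ is $C^1$-close to its linear part on $V_\sigma=\{|x^s|\le1,\,|x^u|\le1\}$. Then $Z_1V_\sigma$ lies in $\{|x^s|<1\}$ and meets no other $V_{\sigma'}$, and any $Z_1$-orbit remaining in $V_\sigma$ converges to $\sigma$. On $V_\sigma$, the derivative $DZ_1$ strictly preserves the \emph{unstable cone} $\{|v^s|\le|v^u|\}$ and uniformly expands $|v^u|$ in this cone.

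Let $V=\bigcup_\sigma V_\sigma$ and cover $\Lambda\setminus\Int V$ by finitely many boxes. Let $X$ be the disjoint union of their arcs $\Gamma$, and let $P_y\in\cP$ be the plane spanned by $T_y\Gamma$ and $G(y)$. The symbols $p,u,\eps$ always refer to the box under consideration.

\begin{lemma}\label{lem:cells}
Let $T_1>0$. We can divide $X$ into finitely many closed intervals $D$, called \emph{cells}, and divide each cell, except for at most one point, into countably many closed intervals $S$, called \emph{branches}, with the following properties. Each branch has a time $t_S\ge T_1$ and a box containing $Z_{t_S}S$. Moreover, with $\omega(S)=e^{-\theta(t_S-1)/2}$,
\begin{equation}\label{eq:cells}
\sum_{S\subset D}\omega(S)\le\tfrac14,\qquad\diam Z_tS\le Ce^{-\theta t_S/4}\quad\text{for $0\le t\le t_S$.}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to subdivide some neighborhood $I$ of each $y\in X$ in this way. We then cover $X$ by finitely many such neighborhoods, take each cell inside one of them, and restrict the subdivision.

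If $Z_ty$ does not converge to an equilibrium, then $Z_ny\notin V$ for infinitely many $n$. Since the orbit approaches $\Lambda$, it lies in a box at arbitrarily large times. A small interval $I$ is then a single branch.

Suppose that $y$ lies on the stable manifold $W$ of an equilibrium $\sigma$. Then $T_yW$ contains the hyperplane $E^s_y\oplus\R G(y)$. It does not contain $P_y$, by~\eqref{eq:area}. Hence $x^u$ is one-dimensional and $\Gamma$ is transverse to $W$. So there is $n_1$ such that $Z_ny\in\Int V_\sigma$ for all $n\ge n_1$ and, for $I$ small, $Z_{n_1}I\subset\Int V_\sigma$ is tangent to the interior of the unstable cone.

Let $I_n=\{y'\in I:Z_ky'\in V_\sigma\text{ for }n_1\le k\le n\}$. Inductively, $I_n$ is an interval and $Z_{n+1}I_n$ is a graph over $x^u$, tangent to the unstable cone and of bounded length, while $I_{n+1}$ corresponds to the part where $|x^u|\le1$. By expansion, $\bigcap_nI_n$ contains at most one point. Cut each of the two parts $\pm x^u\ge1$ of the graph into $\lceil e^{\theta n/4}\rceil$ pieces of equal $x^u$-extent. Their preimages are the branches with $t_S=n+1$.

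The pieces have length $O(e^{-\theta n/4})$ and contract backward until time $n_1$, which gives the diameter bound. For $n\ge n_0$ with $n_0$ large, they are short, close to $\Lambda$ and outside $\Int V$, so each lies in a box. Also $\sum_{n\ge n_0}2\lceil e^{\theta n/4}\rceil e^{-\theta n/2}\le\frac14$ and $n_0\ge T_1$. Finally, take $I$ so small that $Z_kI\subset\Int V_\sigma$ for $n_1\le k\le n_0$, so that only $n\ge n_0$ occur.
\end{proof}

On each branch $S$, define the continuous functions
\[
f=p\circ Z_{t_S}:S\to X,\qquad\tau=t_S-u\circ Z_{t_S}\ge t_S-1.
\]
Then $Z_{\tau(y)}y\in W^s_\eps(fy)$. Write $\tau_n=\sum_{k<n}\tau\circ f^k$, and similarly for other functions. An \emph{$n$-branch} is a closed interval $I$ such that each $f^kI$, $0\le k<n$, lies in a branch $S_k$. On $I$ we evaluate $f^n$ and $\tau_n$ using these branches, and we set $\omega(I)=\prod_k\omega(S_k)\ge\sup_Ie^{-\theta\tau_n/2}$.

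Fix $T_1\ge T+4$ so large that $Z_t$ contracts stable leaves strongly for $t\ge T_1-1$. Then $f$ is injective on branches by Lemma~\ref{lem:box}, and inductively
\begin{equation}\label{eq:stable}
Z_{\tau_n(y)}W^s_{2\eps}(y)\subset W^s_{3\eps/2}(f^ny)\quad\text{for $n\ge1$.}
\end{equation}

Let $v$ be a H\"older function on the bundle of $2$-planes, for example a H\"older function on~$M$. Define
\begin{equation}\label{eq:star}
v^*(y)=\int_0^{\tau(y)}v(P_y^t)\,dt+\int_0^\infty\big(v(P_y^{\tau(y)+t})-v(P_{fy}^t)\big)\,dt.
\end{equation}
The second integrand is $O(\lambda^t)$ by~\eqref{eq:planes}. Note that $1^*=\tau$.

\begin{lemma}\label{lem:star}
We have $v_n^*(y)=\int_0^{\tau_n(y)}v(P_y^t)\,dt+O(1)$ uniformly in $n$ and $y$, and $|v^*(y)-v^*(y')|\le C|y-y'|^\alpha$ for $y,y'$ in the same branch.
\end{lemma}

\begin{proof}
The sum $v_n^*$ telescopes to~\eqref{eq:star} with $\tau_n,f^n$ in place of $\tau,f$. So the first claim follows from~\eqref{eq:planes} and~\eqref{eq:stable}.

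Let $y,y'\in S$ and $\delta=|y-y'|$. By~\eqref{eq:cells} and~\eqref{eq:interp},
\begin{equation}\label{eq:close}
d(Z_ty,Z_ty')\le C\min\{e^{-\theta t_S/4},e^{Lt_S}\delta\}\le Ce^{-\theta t_S/8}\delta^\alpha\quad\text{for $0\le t\le t_S+1$.}
\end{equation}
By~\eqref{eq:planes}, $d(P_y^t,P_{y'}^t)\le C\lambda^t\delta^\alpha$ for these $t$. Since $p$ and $u$ are H\"older, it follows that $f$, $\tau$, $P_y^{\tau(y)}$ and the first integral in~\eqref{eq:star} are H\"older on $S$, uniformly in $S$. Replacing $y$ by $y'$ changes the second integrand by at most $C\min\{\lambda^t,e^{Lt}\delta^\alpha\}$. Apply~\eqref{eq:interp} and integrate.
\end{proof}

The function $j(P)=\frac{d}{dt}\log J_t(P)|_{t=0}$ is H\"older because $r>1$, and $\log J_t(P)=\int_0^tj(P^s)\,ds$. Set $\Phi=j^*$. By Lemma~\ref{lem:star} and~\eqref{eq:area},
\begin{equation}\label{eq:Phi}
e^{\Phi_n(y)}\asymp J_{\tau_n(y)}(P_y)\ge C^{-1}e^{\theta\tau_n(y)}.
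\end{equation}

\begin{lemma}\label{lem:length}
(a) If $\gamma\subset B^+$ is a $u$-curve and $I=p\gamma$ is an $n$-branch, then
\[
C^{-1}|f^nI|^{1/\alpha}\le\int_\gamma e^{\Phi_n\circ p}\,d\ell\le C|f^nI|^\alpha.
\]
(b) If $y,y'$ lie in the same $n$-branch and $\delta=|f^ny-f^ny'|$, then
\[
|v_n^*(y)-v_n^*(y')|\le C\delta^\alpha,\qquad d(Z_ty,Z_ty')\le C\delta^\alpha\quad\text{for $0\le t\le\tau_n(y)$.}
\]
\end{lemma}

\begin{proof}
(a) Approximate the continuous function $\tau_n\circ p-u$ on $\gamma$ closely by a $C^1$ function $t$. By~\eqref{eq:flux} and~\eqref{eq:stable}, the points $Z_{t(x)}x$ form a $u$-curve $\tilde\gamma$ that lies in one of the sets $B^+$ and projects onto $f^nI$. Let $Q$ be the plane spanned by $\gamma'$ and $G$ at $x$. Then $J_{t(x)}(Q)\asymp J_{\tau_n(px)}(P_{px})\asymp e^{\Phi_n(px)}$ by~\eqref{eq:planes} and~\eqref{eq:Phi}. Hence the integral is comparable to $\ell(\tilde\gamma)$, and Lemma~\ref{lem:box} applies.

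(b) Part~(a) for subarcs of $X$, together with~\eqref{eq:Phi}, gives $|f^ky-f^ky'|\le C\lambda^{n-k}\delta^\alpha$ for $k\le n$. By Lemma~\ref{lem:star}, $|v_k^*(y)-v_k^*(y')|\le C\delta^\alpha$ for $k\le n$, and in particular $|\tau_k(y)-\tau_k(y')|\le C\delta^\alpha$.

Write $t=\tau_k(y)+s$ with $k<n$ and $0\le s\le\tau(f^ky)$. Set $q=Z_{\tau_k(y)}y$ and $q'=Z_{\tau_k(y')}y'$. Lemma~\ref{lem:box}, applied to the curve $\tilde\gamma$ for the $k$-branch $[y,y']$, gives $d(q,q')\le C\delta^\alpha$. Also, $q,q'$ lie on the local stable leaves of $f^ky,f^ky'$, to which~\eqref{eq:close} applies. Therefore
\[
d(Z_sq,Z_sq')\le C\min\{e^{Ls}\delta^\alpha,\ \lambda^s+\delta^\alpha\}.
\]
Since $Z_ty=Z_sq$ and $d(Z_ty',Z_sq')\le C\delta^\alpha$, the result follows from~\eqref{eq:interp}.
\end{proof}

\section{An inducing scheme with exponential tails}\label{sec:induce}

In this section, we iterate $f$ until a whole cell is covered.

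\subsection{Returns}
A \emph{return} of length $n\ge1$ is a map $h:D\to X$, defined on a cell, such that $f^n\circ h={\rm id}$ and each of $hD,fhD,\dots,f^{n-1}hD$ is an interval in the interior of a branch. We call $hD$ a \emph{cylinder} and set
\[
\tau_h=\tau_n\circ h,\qquad\Phi_h=\Phi_n\circ h,\qquad\omega(h)=\omega(hD).
\]
A composition $gh$ of returns is a return, with $\tau_{gh}=\tau_g\circ h+\tau_h$ and likewise for $\Phi$. By Lemma~\ref{lem:length}(b),
\begin{equation}\label{eq:dist}
|\tau_h|_\alpha+|\Phi_h|_\alpha\le C\quad\text{for all returns $h$.}
\end{equation}

Call the cells \emph{active intervals of generation $0$}. An active interval $A$ of generation $n$ will be an $n$-branch with $f^nA$ inside a cell. For each branch $S$ overlapping $f^nA$, let $A_S=A\cap f^{-n}S$, and cut $f^{n+1}A_S$ at the endpoints of cells. The preimages of the first and last pieces are \emph{active} of generation $n+1$. The other pieces are whole cells in the interior of $f^{n+1}A_S$, so they define returns. We call these returns \emph{prime} and do not subdivide their cylinders further. Let $\cR_k$ be the set of compositions of $k$ prime returns.

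\begin{lemma}\label{lem:count}
The weights $\omega(A)$ of the active intervals of generation $n$ sum to $O(2^{-n})$, and $\sum_{h\in\cR_1}\omega(h)<\infty$. Every return lies in some $\cR_k$.
\end{lemma}

\begin{proof}
Each $A_S$ yields at most two active intervals and boundedly many prime returns, all of weight $\omega(A)\omega(S)$. Both estimates now follow from~\eqref{eq:cells}.

Let $h:D\to X$ be a return of length $n$. For $k<n$, the interval $f^khD$ contains no endpoint of a branch or cell, so $hD$ stays in the interior of a single piece at each of these stages. Either it falls into a prime cylinder before stage $n$, in which case $h$ is a prime return composed with a shorter return, or it becomes a prime cylinder at stage $n$. Induct on $n$.
\end{proof}

\begin{lemma}\label{lem:ac}
(a) For each $u$-curve in $B^+$, the projection to $X$ of its flux is absolutely continuous.

\noindent(b) Each return $h$ is bi-Lipschitz, with $|h'|\asymp e^{-\Phi_h}$ a.e., uniformly in $h$.
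\end{lemma}

\begin{proof}
Let $m$ be the projected flux of a $u$-curve. Lebesgue measure on $\Gamma$ is a special case. By Lemma~\ref{lem:length}(a) and~\eqref{eq:dist},
\begin{equation}\label{eq:cyl}
m(hD)\le Ce^{-\Phi_h}\asymp|hD|.
\end{equation}
Let $A$ be active, and let $h$ be the identity or a return defined on the cell containing~$A$. Then $m(hA)\le C\omega(A)$ by Lemma~\ref{lem:length}(a) and~\eqref{eq:Phi}. Summed over generation $n$, this is $O(2^{-n})$. Since $m$ has no atoms, it follows inductively that the cylinders of $\cR_k$ cover $m$-almost every point, for every $k$.

Any two cylinders are nested or have disjoint interiors, and their lengths tend to zero with~$k$. So every interval is, up to an $m$-null set, the union of the maximal cylinders that it contains. Hence $m\le C\Leb$ by~\eqref{eq:cyl}, proving~(a).

If $I\subset\Int D$ is an interval, the maximal cylinders in $hI$ are the images of the maximal cylinders $gD'$ in $I$. By~\eqref{eq:cyl}, $|hgD'|\asymp e^{-\Phi_h}|gD'|$. Summing gives $|hI|\asymp e^{-\Phi_h}|I|$, proving~(b).
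\end{proof}

\subsection{Full branch maps}
We use the following standard result; see for example~\cite[Section~2]{AM16} and~\cite[Section~2]{KKM}.

\begin{prop}\label{prop:folk}
Let $F$ be a map of $[0,1]$ with countably many $C^1$ full branches whose domains partition $[0,1]$ mod~$0$. Suppose that the inverse branches of $F^n$ satisfy $|h'|\le C\lambda^n$ and $\big|\log|h'|\big|_\alpha\le C$. Then $F$ has an ergodic invariant probability measure with a positive $C^\alpha$ density. The iterates of the associated transfer operator converge exponentially, in norm on $C^\alpha$, to the projection onto constants.\qed
\end{prop}

Say that a cell $D'$ \emph{leads to} $D$ if there is a return $h:D\to D'$. This relation is transitive, and every cell leads to some cell. Choose a minimal family $Y_1,\dots,Y_d$ of \emph{base cells} such that every cell leads to one of them. By minimality, $Y_i$ leads to no other base cell.

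Fix $Y=Y_i$. Let $\cH_1$ be the set of returns $Y\to Y$ that are not compositions of two returns $Y\to Y$, and let $\cH_n$ be the set of their $n$-fold compositions. Define $F=h^{-1}$ and $\varphi=\tau_h\circ F$ on $hY$, for $h\in\cH_1$.

\begin{thm}\label{thm:induce}
Almost every point of $X$ lies in $hY_i$ for some $i$ and some return $h$. For each base cell $Y$, the intervals $hY$, $h\in\cH_1$, partition $Y$ mod~$0$. After a bi-Lipschitz identification of $Y$ with $[0,1]$, the map $F$ satisfies the hypotheses of Proposition~\ref{prop:folk} and preserves Lebesgue measure, and there is $c>0$ such that
\begin{equation}\label{eq:tails}
\sum_{h\in\cH_1}|h'|_\infty\,e^{2c|\tau_h|_\infty}<\infty.
\end{equation}
\end{thm}

\begin{proof}
On continuous functions on the disjoint union of the cells, define $Kv(y)=\sum e^{-\Phi_h(y)}v(hy)$, summing over the prime returns defined at $y$. By Lemma~\ref{lem:ac}(b), $\int K^nv\asymp\int v$ for $v\ge0$, uniformly in $n$. So a weak limit point $\nu$ of the averages of $(K^*)^n\Leb$ satisfies $\nu\asymp\Leb$ and $K^*\nu=\nu$. The latter says that $\nu(hI)=\int_Ie^{-\Phi_h}d\nu$. Parametrizing the cells by $\nu$, we get $|h'|=e^{-\Phi_h}$ exactly. The bounds required in Proposition~\ref{prop:folk} are now~\eqref{eq:Phi} and~\eqref{eq:dist}.

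Let $E_n\subset\cR_n$ consist of the compositions $h_1\cdots h_n$ in which $h_n$ is defined on a base cell and $h_1,\dots,h_{n-1}$ are not. Every cell leads to a base cell within a bounded number of prime returns. By bounded distortion, this happens on a definite proportion of each cylinder. Hence almost every point lies in a cylinder of $\bigcup_nE_n$, and $\sum_{E_n}|h'|_\infty\le C\lambda^n$. The elements of $\bigcup_nE_n$ with image in $Y$ are exactly those of $\cH_1$.

Next, $|h'|_\infty e^{\theta|\tau_h|_\infty/2}\le C\omega(h)$ by~\eqref{eq:Phi} and~\eqref{eq:dist}. So Lemma~\ref{lem:count} gives $\sum_{\cR_n}|h'|_\infty e^{\theta|\tau_h|_\infty/2}\le C^n$. By H\"older's inequality, with $\eta=4c/\theta$,
\[
\sum_{h\in E_n}|h'|_\infty e^{2c|\tau_h|_\infty}\le(C\lambda^n)^{1-\eta}C^{\eta n},
\]
which is summable for small $c$. Finally, reparametrize $Y$ by the invariant measure of Proposition~\ref{prop:folk}. This is a $C^{1+\alpha}$ change of coordinate and preserves all the estimates.
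\end{proof}

\section{Physical measures and statistical limit laws}\label{sec:stat}

In this section, we transfer the invariant measure of $F:Y\to Y$ to the flow.

The natural extension $\hat F$ of $F$ acts on points $\hat y=(y;h_1,h_2,\dots)\in Y\times\cH_1^\N$. Here $y$ is uniformly distributed and, given $y$, the word $h_1,\dots,h_k$ has probability $|h'(y)|$, where $h=h_k\cdots h_1$. Define
\[
\pi\hat y=\lim_{k\to\infty}Z_{\tau_h(y)}(hy)\in\Cl W^s_{3\eps/2}(y).
\]
The limit exists since consecutive terms are $O(\lambda^k)$ apart by~\eqref{eq:stable}. Clearly $Z_{\varphi(y)}\pi\hat y=\pi\hat F\hat y$. Hence $(\hat y,u)\mapsto Z_u\pi\hat y$ is a semiconjugacy from the suspension of $\hat F$ with roof $\varphi$ to the flow $Z_t$. It carries the suspended measure to an ergodic invariant probability measure $\mu$ on $\Lambda$. Write $\mu_i$ for the measure obtained from $Y_i$.

The \emph{basin} of $\mu$ is the set of $x$ such that $t^{-1}\int_0^tv(Z_sx)\,ds\to\int v\,d\mu$ for all continuous $v$, and $\mu$ is \emph{physical} if its basin has positive volume.

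\begin{thm}\label{thm:phys}
The measures $\mu_1,\dots,\mu_d$ are physical, and their basins cover almost all of~$U$. In particular, $\Lambda$ carries no other physical measure. If $\Lambda$ is an attractor, then the $\mu_i$ coincide and have support $\Lambda$.
\end{thm}

\begin{proof}
Basins are flow-invariant unions of stable leaves. By the ergodic theorem, $\pi\hat y$ lies in the basin of $\mu_i$ almost surely, and hence so does almost every $y\in Y_i$. By Theorem~\ref{thm:induce} and~\eqref{eq:stable}, almost every point of $X$ lies in one of the basins. Apply Lemma~\ref{lem:ac}(a) to the lines parallel to the $\xi$-axis and use Fubini's theorem. It follows that the basins cover almost all of each box, and that the basin of $\mu_i$ contains almost all of the open set $O_i=B^+\cap p^{-1}(\Int Y_i)$. Every orbit in $U$ enters a box or converges to an equilibrium. The latter orbits form a null set, because area expansion excludes sinks.

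The closed set $\supp\mu_i$ meets $\Cl W^s_{3\eps/2}(y)$ for almost every, hence every, $y\in Y_i$. So $O_i$ meets $\Lambda$, and all $\omega$-limit sets of points in $O_i$ lie in $\supp\mu_i$. An orbit with $\omega$-limit set $\Lambda$ visits every $O_i$. This gives $\supp\mu_i=\Lambda$. It also gives $Z_tO_i\cap O_j\ne\emptyset$ for some $t$, so $\mu_i=\mu_j$.
\end{proof}

\begin{thm}\label{thm:asip}
Let $\mu=\mu_i$ and let $v:M\to\R$ be H\"older with $\int v\,d\mu=0$. Then $v$ satisfies the almost sure invariance principle (ASIP): on an extension of $(\Lambda,\mu)$ there is a Brownian motion $W$, with variance $\sigma^2\ge0$, such that for some $\delta>0$,
\[
\int_0^tv\circ Z_s\,ds=W(t)+O(t^{1/2-\delta})\quad a.e.
\]
Consequently the central limit theorem, the law of the iterated logarithm and their functional versions hold.
\end{thm}

\begin{proof}
We quote two facts. For $F$ as in Proposition~\ref{prop:folk}, a mean zero function $\psi\in L^3$ with $\sup_{h\in\cH_1}|\psi\circ h|_\alpha<\infty$ satisfies the ASIP~\cite[Corollaries~2.3 and~2.5]{MN}. A bounded mean zero observable on an ergodic suspension with roof $\varphi\in L^3$ satisfies the ASIP if $\varphi-\int\varphi$ and the integral of the observable over the fibers satisfy it on the base (\cite[Theorem~4.2]{MT}, see also~\cite[Section~2(e)]{MN}).

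The first fact applies to $\varphi-\int\varphi$ by~\eqref{eq:dist} and~\eqref{eq:tails}. Set $\psi=v_n^*$ on $hY$, for $h\in\cH_1$ of length $n$. By Lemma~\ref{lem:star} and stable contraction,
\[
\sum_{j<k}\psi(F^jy)=\int_0^{\varphi(y)+\dots+\varphi(F^{k-1}y)}v(Z_t\pi\hat y)\,dt+O(1).
\]
Thus $|\psi|\le C\varphi$, and $\int\psi=0$ by the ergodic theorem. By Lemma~\ref{lem:length}(b), the first fact applies to $\psi$. The displayed identity transfers the ASIP to the fiber integrals of $v$, and the second fact completes the proof.
\end{proof}

\section{Superpolynomial mixing}\label{sec:mix}

In this section, we prove the main theorem. Call $v$ \emph{smooth along the flow} if all the derivatives $\partial^kv=\frac{d^k}{dt^k}v\circ Z_t|_{t=0}$, $k\ge0$, exist and are H\"older. Write
\[
\rho_{v,w}(t)=\int v\;w\circ Z_t\,d\mu-\int v\,d\mu\int w\,d\mu.
\]

\begin{thm}\label{thm:super}
Let $1<r\le\infty$. For $G$ in a $C^1$-open and $C^r$-dense subset of $\cS^r(U)$, every physical measure $\mu$ on $\Lambda$ is mixing. Moreover, if $v,w:M\to\R$ are H\"older and one of them is smooth along the flow, then for every $\beta>0$ there is $C>0$ such that
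\[
|\rho_{v,w}(t)|\le Ct^{-\beta}\quad\text{for all $t>0$.}
\]
\end{thm}

\subsection{A condition on three periods}
A return $h:Y\to Y$ has a unique fixed point $y_h$. Set $\per h=\tau_h(y_h)$. In this subsection we assume that
\begin{equation}\label{eq:per}
\per(gh)\ne\per g+\per h\quad\text{for some returns $g,h:Y\to Y$.}
\end{equation}

Define $\cL_sv=\sum_{h\in\cH_1}|h'|e^{-s\tau_h}\,v\circ h$, so that $\cL_01=1$. By~\eqref{eq:dist} and~\eqref{eq:tails}, this is a holomorphic family of operators on $C^\alpha(Y)$ for $|\Re s|<c$, and $\|\frac{d}{ds}\cL_s\|\le C(1+|s|)$. Estimating $\cL^n_{ib}v$ term by term gives, for $b\in\R$,
\begin{equation}\label{eq:LY}
|\cL_{ib}^nv|_\infty\le|v|_\infty,\qquad|\cL_{ib}^nv|_\alpha\le C_1(1+|b|)|v|_\infty+C_1\lambda^n|v|_\alpha.
\end{equation}

\begin{lemma}\label{lem:res}
The operator $1-\cL_{ib}$ is invertible on $C^\alpha(Y)$ for all real $b\neq0$, and $\|(1-\cL_{ib})^{-1}\|\le C|b|^L$ for $|b|\ge1$.
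\end{lemma}

\begin{proof}
The limit $\Delta_h=\lim_j(\tau_{h^j}-j\per h)=\sum_{j\ge0}(\tau_h\circ h^j-\per h)$ is uniform on $Y$, and $\tau_h=\per h+\Delta_h-\Delta_h\circ h$. If $\Delta_g-\Delta_h$ were constant, we would have
\[
\tau_{gh}=\tau_g\circ h+\tau_h=\per g+\per h+\Delta_h-\Delta_h\circ gh,
\]
and evaluating at $y_{gh}$ would contradict~\eqref{eq:per}. So $\Delta_g-\Delta_h$ is not constant. Taking powers of $g$ and $h$ does not change $\Delta_g,\Delta_h$, so we may suppose that $g,h$ are distinct elements of the same $\cH_k$. There is then $\delta>0$ such that, for all large $j$, the range of the continuous function $\tau_{g^j}-\tau_{h^j}$ is an interval of length at least $\delta$.

Let $|b|$ be large and set $\|v\|_b=\max\{|v|_\infty,\,|v|_\alpha/(4C_1(1+|b|))\}$. Suppose that $\|v\|_b\le1$. We can choose $j\asymp\log|b|$, independently of $v$, so that $v\circ g^j$ and $v\circ h^j$ are within $\frac1{10}$ of constants $z_g,z_h$ of modulus at most $1$. Since $|b|\delta\ge2\pi$, there is a point of $Y$ at which $e^{-ib\tau_{g^j}}z_g$ and $e^{-ib\tau_{h^j}}z_h$ have opposite directions, so that their sum has modulus at most $1$. By~\eqref{eq:dist},
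\[
\big|e^{-ib\tau_{g^j}}\,v\circ g^j+e^{-ib\tau_{h^j}}\,v\circ h^j\big|\le\tfrac32
\]
on an interval of length $|b|^{-L}$. Now $\cL_{ib}^{jk}v$ is a convex combination of terms of modulus at most $1$, in which these two terms have weights at least $|b|^{-L}$. Hence $\int|\cL_{ib}^{jk}v|\le1-\frac12|b|^{-2L}$.

The function $|\cL_{ib}^{jk}v|$ has $C^\alpha$ norm $O(|b|)$. By Proposition~\ref{prop:folk}, there is $n=O(\log|b|)$, independent of $v$, such that
\[
|\cL_{ib}^nv|\le\cL_0^{n-jk}|\cL_{ib}^{jk}v|\le1-\tfrac14|b|^{-2L}.
\]
Together with~\eqref{eq:LY}, this gives $\|\cL_{ib}^n\|_b\le1-\frac14|b|^{-2L}$. All powers of $\cL_{ib}$ are uniformly bounded in $\|\cdot\|_b$, so the Neumann series gives the result for large $|b|$.

For any $b$, \eqref{eq:LY} and compactness of the embedding $C^\alpha\subset C^0$ imply that $\cL_{ib}$ has essential spectral radius less than $1$~\cite{Hennion}. It remains to exclude $\cL_{ib}v=v$ with $v\ne0$, $b\ne0$. In that case $|v|\le\cL_0^n|v|\to\int|v|$, so $|v|$ is constant. By convexity, $e^{-ib\tau_h}v\circ h=v$ for all $h\in\cH_1$. Then $\cL_{imb}v^m=v^m$ for all $m\ge1$, which is impossible for large $m$.
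\end{proof}

\begin{prop}\label{prop:mix}
If~\eqref{eq:per} holds, then the measure $\mu$ obtained from $Y$ satisfies the conclusions of Theorem~\ref{thm:super}.
\end{prop}

\begin{proof}
Let $v,w$ be H\"older, with $\int v\,d\mu=0$, and let $\beta\in\N$. We claim that there is $m\ge1$ such that
\begin{equation}\label{eq:smooth}
(\chi*\rho_{v,w})(t)=O(t^{-\beta})\quad\text{for all $\chi\in C^m(\R)$ supported in $[0,1]$,}
\end{equation}
where $m$ depends on $v,w$ only through their H\"older exponent.

\smallskip\noindent\emph{Reduction to the semiflow.}
Let $F_t$ be the suspension semiflow over $F$ with roof $\varphi$, equipped with the probability measure $dy\,du/\int\varphi$. Given $t_0>0$, set
\[
\bar v(y,u)=\lim_{k\to\infty}\sum_{g\in\cH_k}|g'(y)|\,v(Z_{u+\tau_g(y)}gy),\qquad\bar w(y,u)=w(Z_{u+t_0}y),
\]
and let $\bar\rho(t)$ be the mean of $\bar v\;\bar w\circ F_t$. The function $\bar v$ is the conditional expectation of $v(Z_u\pi\hat y)$ given $y$, so it has mean zero. Also, $\bar w(y,u)=w(Z_{u+t_0}\pi\hat y)+O(\lambda^{t_0})$. Therefore
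\begin{equation}\label{eq:semi}
\rho_{v,w}(t+t_0)=\bar\rho(t)+O(\lambda^{t_0})\quad\text{uniformly in $t\ge0$.}
\end{equation}
Lemma~\ref{lem:length}(b) on the cylinders $ghY$, together with~\eqref{eq:dist} and bounded distortion, gives
\begin{equation}\label{eq:vbar}
|\bar v(hy,u)-\bar v(hy',u)|\le C|y-y'|^\alpha\quad\text{for $h\in\cH_1$, $0\le u\le\tau_h(y)$.}
\end{equation}
The estimates below involve $\bar w$ only through $|\bar w|_\infty\le|w|_\infty$, so they are uniform in~$t_0$.

\smallskip\noindent\emph{The Laplace transform.}
Let $\hat\rho(s)=\int_0^\infty e^{-st}\bar\rho(t)\,dt$. Decomposing according to the number of times the roof is crossed, we find for $\Re s>0$ that
\begin{equation}\label{eq:laplace}
\hat\rho(s)\int_Y\varphi\,dy=R(s)+\int_Yw_s\sum_{n\ge0}\cL_s^nv_s\,dy,
\end{equation}
where
\begin{gather*}
v_s(y)=\sum_{h\in\cH_1}|h'(y)|\int_0^{\tau_h(y)}e^{-s(\tau_h(y)-u)}\bar v(hy,u)\,du,\qquad
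w_s(y)=\int_0^{\varphi(y)}e^{-su}\bar w(y,u)\,du,\\
R(s)=\int_Y\int_0^{\varphi(y)}\!\!\int_u^{\varphi(y)}e^{-s(u'-u)}\bar v(y,u)\bar w(y,u')\,du'\,du\,dy.
\end{gather*}
By~\eqref{eq:tails} and~\eqref{eq:vbar}, these are holomorphic for $|\Re s|<c$, with $\|v_s\|_\alpha\le C(1+|s|)$ and $|w_s|_1+|R(s)|\le C$. We continue $\hat\rho$ by replacing the series in~\eqref{eq:laplace} with $(1-\cL_s)^{-1}$.

By the analytic Fredholm theorem, $(1-\cL_s)^{-1}$ is meromorphic near $0$. Since $F_t$ is ergodic and $\bar v$ has mean zero, $s\hat\rho(s)\to0$ as $s\downarrow0$. So $\hat\rho$ has no pole at $0$, and the maximum principle bounds it on a fixed disk about $0$. Elsewhere on the imaginary axis we use Lemma~\ref{lem:res} and the bound on $\frac{d}{ds}\cL_s$. We conclude that $\hat\rho$ is holomorphic, with
\[
|\hat\rho(a+ib)|\le C(1+|b|)^L\quad\text{on the region}\quad|a|<C^{-1}(1+|b|)^{-L}.
\]
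A polynomial bound also holds to the right of this region, because $|\hat\rho(s)|\le C/\Re s$. By Cauchy's estimates, each derivative of $b\mapsto\hat\rho(ib)$ grows at most polynomially.

The Laplace transform $\hat\chi(ib)$ and all its derivatives are $O((1+|b|)^{-m})$. For $m$ large, we can therefore invert on the imaginary axis and integrate by parts $\beta$ times:
\[
(\chi*\bar\rho)(t)=\frac1{2\pi}\int_\R e^{ibt}\hat\chi(ib)\hat\rho(ib)\,db=O(t^{-\beta}).
\]
Taking $t_0=t\ge1$ in~\eqref{eq:semi} proves~\eqref{eq:smooth}.

\smallskip\noindent\emph{Removing the convolution.}
Suppose that $w$ is smooth along the flow, and $\eta$-H\"older. Then each $\partial^kw$ is $\eta/2$-H\"older. Indeed, $t\mapsto w(Z_tx)-w(Z_tx')$ is $O(d(x,x')^\eta)$ on $[0,1]$ and has bounded $2k$-th derivative, so its $k$-th derivative is $O(d(x,x')^{\eta/2})$ by interpolation. The same applies to $v$. Since $\rho_{v,w}^{(k)}$ equals $\rho_{v,\partial^kw}$ or $(-1)^k\rho_{\partial^kv,w}$, according to which observable is smooth, \eqref{eq:smooth} holds for all derivatives of $\rho_{v,w}$ with one value of $m$.

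Let $\chi_1$ be $\max\{t,0\}^{m+1}/(m+1)!$ multiplied by a smooth function equal to $1$ for $t\le\frac13$ and to $0$ for $t\ge\frac23$. Then $\chi_1\in C^m$, and the Dirac mass at $0$ equals $\chi_0+\chi_1^{(m+2)}$ with $\chi_0$ smooth and supported in $[0,1]$. Hence
\[
\rho_{v,w}=\chi_0*\rho_{v,w}+\chi_1*\rho_{v,w}^{(m+2)}=O(t^{-\beta}).
\]
Averaging H\"older functions along orbits against smooth kernels shows that the functions smooth along the flow are dense in $L^2(\mu)$. So $\mu$ is mixing.
\end{proof}

\subsection{Openness and density}

\begin{lemma}\label{lem:persist}
Fix $G\in\cS^r(U)$ and finitely many of its returns. For $\tilde G$ in a $C^1$-neighborhood of $G$ in $\cS^r(U)$, the construction can be carried out with the same cells, in such a way that each given return $h$ continues to a return $\tilde h$ between the same cells. The functions $\tilde h$ and $\tau_{\tilde h}$ depend continuously on $\tilde G$ in the uniform norm.
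\end{lemma}

\begin{proof}
The cones, the arcs $\Gamma$, the sizes $\eps$ and the sets $V_\sigma$ were chosen subject to $C^1$-open conditions, so we keep them. The stable leaves, and hence $p$ and $u$, vary continuously with $\tilde G$. The H\"older constants need not be uniform in $\tilde G$, but they played no part in these choices.

In Lemma~\ref{lem:cells} we keep the finitely many intervals $I$, the times $t_S$ in the first case, and the integers $n_0,n_1$ in the second. The conditions imposed on them are open. (Once the cone condition at time $n_1$ holds, the subdivision makes no use of the point $y$.) Each given branch persists with the same time and box. Its endpoints move continuously, since they are determined by the values of finitely many strictly monotone functions $x^u\circ Z_n$.

Finally, let $h:D\to X$ be a return of length $n$. A slightly larger interval than $hD$ passes through the interiors of the same branches, and its image under $f^n$ contains $D$ in its interior. Both properties persist, and $\tilde h$ is the inverse over $D$ of the perturbed map, which is still injective.
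\end{proof}

\begin{pfof}{Theorem~\ref{thm:super}}
Let $G\in\cS^r(U)$ have base cells $Y_1,\dots,Y_d$. It suffices to find a $C^1$-open set of vector fields that satisfy the conclusion and accumulate on $G$ in the $C^r$ topology.

For a return $h:Y_i\to Y_i$, the map $Z_{\per h}$ contracts $W^s_{2\eps}(y_h)$ into $W^s_{3\eps/2}(y_h)$, so it has a unique fixed point $x_h$ there. The closed orbit $O(h)$ through $x_h$ is hyperbolic by Definition~\ref{def:SH}.

Choose distinct $h_0,h\in\cH_1$. This is possible because each cylinder lies in $\Int Y_i$. The fixed points of $h_0^kh$, $k\ge1$, are distinct, since they lie in the disjoint sets $\Int h_0^khY_i$. On the other hand, a closed orbit crosses a flow box finitely many times, and $p$ is constant on each crossing. So for some $k$, the orbit $O(h_0^kh)$ differs from both $O(h)$ and $O(h_0^k)=O(h_0)$. Set $g_i=h_0^k$ and $h_i=h$.

Apply Lemma~\ref{lem:persist} to all the $g_i,h_i$, together with one return for each cell showing that it leads to a base cell. For $\tilde G$ near $G$, every cell still leads to one of $Y_1,\dots,Y_d$, so we can choose the base cells of $\tilde G$ among these. The numbers
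\[
\delta_i(\tilde G)=\per(\tilde g_i\tilde h_i)-\per\tilde g_i-\per\tilde h_i
\]
are continuous in $\tilde G$, by uniqueness of the fixed points. Hence the set where all $\delta_i\ne0$ is $C^1$-open. By Theorem~\ref{thm:phys} and Proposition~\ref{prop:mix}, the conclusion holds on this set.

Now take $\tilde G=G/(1+\eta\psi)$, with $\psi\in C^\infty(M)$ and $\eta$ small. This field has the same orbits as $G$. The pair $(x_{\tilde h},\per\tilde h)$ varies continuously with $\eta$, and a hyperbolic closed orbit has a locally unique continuation. Therefore
\[
\per\tilde h=\per h+\eta\int_0^{\per h}\psi(Z_tx_h)\,dt\quad\text{for $h=g_i,\,h_i,\,g_ih_i$.}
\]
Thus $\delta_i(\tilde G)=\delta_i(G)+\eta\,l_i(\psi)$, where the linear functional $l_i$ is nonzero because $O(g_ih_i)$ is disjoint from $O(g_i)\cup O(h_i)$. Choose $\psi$ outside the kernels of $l_1,\dots,l_d$. Then all $\delta_i(\tilde G)\ne0$ for small $\eta\neq0$, and $\tilde G\to G$ in $C^r$ as $\eta\to0$.
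\end{pfof}

\end{document}
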